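\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\CC}{\widehat{\mathbb C}}
\newcommand{\PPP}{\mathcal P}
\newcommand{\RRR}{\mathcal R}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Generally convergent algorithms for real polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McMullen proved that no purely iterative algorithm is generally convergent for complex polynomials of degree $d\geq4$. We show that for real polynomials such an algorithm exists in every degree. For each real polynomial with simple roots, it gives a hyperbolic rational map whose attracting cycles are exactly the complex roots, all super-attracting. The same holds for all complex polynomials with simple roots if the coefficients, but not the variable, may be conjugated.

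\vspace{0.2cm}

\noindent{\bf AMS(2020) Subject Classification}: 37F10, 37F15, 65H04.
\end{abstract}

\maketitle

\section{Introduction}

For $\mathbb K=\R$ or $\C$, let $\PPP_d(\mathbb K)$ be the space of polynomials
\[p(z)=z^d+a_{d-1}z^{d-1}+\cdots+a_0,\qquad a=(a_0,\ldots,a_{d-1})\in\mathbb K^d.\]
A \emph{purely iterative algorithm} is a rational function $T(a,z)$, viewed as a family of rational maps $T_p=T(a,\cdot)$ of the Riemann sphere $\CC$. It is \emph{generally convergent on $\PPP_d(\mathbb K)$} if the $T_p$-orbit of $z$ tends to a root of $p$ for all $(p,z)$ in an open dense subset of $\PPP_d(\mathbb K)\times\CC$. Newton's method is generally convergent for $d=2$ but not for $d\geq3$, and Smale \cite{Sm2} asked whether some other algorithm does better. The question was answered for $\mathbb K=\C$ by McMullen. This paper deals with the other case.

\medskip
\noindent REAL CASE OF SMALE'S PROBLEM. \emph{Given $d$, is there a purely iterative algorithm which is generally convergent on $\PPP_d(\R)$?}
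\medskip

Most of the earlier results in this direction are negative. The central one is the following (see \cite[Theorem 1.1]{Mc1}).

\medskip
\noindent{\bf Theorem A} (McMullen). \emph{A purely iterative algorithm which is generally convergent on $\PPP_d(\C)$ exists if and only if $d\leq3$.}
\medskip

In \cite{Mc2}, McMullen found a second, topological obstruction, coming from the braiding of the roots. Doyle and McMullen \cite{DM} showed that finite towers of generally convergent algorithms can solve the quintic, but not the sextic. Among the methods in several variables, general convergence fails for the Weierstrass iteration \cite{RSS} and for the Ehrlich--Aberth iteration \cite{GSS}. On the positive side, Barna \cite{Ba} proved that if all roots of $p$ are real and simple, then Newton's method converges on an open dense subset of the real line. For arbitrary polynomials, Shub and Smale \cite{SS} obtained convergence by enlarging the class of algorithms.

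\medskip
\noindent{\bf Theorem B} (Shub--Smale). \emph{If complex conjugation is allowed in the formula for $T$, then there is a generally convergent algorithm on $\PPP_d(\C)$ for every $d$.}
\medskip

Neither theorem decides the real case, which to our knowledge has remained open. The proof of Theorem A uses stability on an open dense set of complex parameters, while $\PPP_d(\R)$ is nowhere dense in $\PPP_d(\C)$. The iteration in Theorem B involves $\ov z$, so it is not a rational map of the sphere, even when $p$ is real.

We answer the real case affirmatively. As in McMullen's algorithm for cubics \cite{Mc1}, we apply Newton's method to an auxiliary rational function with the same zeros as $p$. Our auxiliary function has only real critical values, and is built from data of the following kind.

\begin{definition}[admissible pair]\label{def:admissible}
Let $d,n\geq2$ and $m\geq1$ be integers. A rational function $A$ and a polynomial $Q$ form an \emph{admissible pair of type $(d,m,n)$} if
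\begin{enumerate}
\item $A$ has exactly $d$ poles, all in $\C$ and all of order $m$;
\item $Q(u)=(u-u_1)\cdots(u-u_n)$, where $u_1,\ldots,u_n\in[-1,1]$ need not be distinct;
\item $Q$ vanishes at $A(\infty)$ and at every finite critical value of $A$.
\end{enumerate}
\end{definition}

Given such a pair and numbers $0<h<1$ and $\Lambda>0$, we set $B:=Q\circ A$ and
\begin{equation}\label{eq:fg}
f(z):=z+h\,\frac{B(z)}{B'(z)},\qquad
g(z):=z+m\,\frac{A(z)}{A'(z)}\cdot\frac{B(z)^2}{\Lambda+B(z)^2}.
\end{equation}
The map $f$ is the relaxed Newton map of $1/B$ with step $h$. It carries orbits towards the poles of $A$, and the correction $g$ makes these poles super-attracting. We write $f^k$ for the $k$-th iterate of $f$.

\begin{proposition}\label{pro:uniform}
For every type $(d,m,n)$ there exist rational numbers $h\in(0,1)$, $\Lambda>0$ and an integer $k\geq1$ with the following property. For every admissible pair $(A,Q)$ of this type, the map $T=f^k\circ g$ has degree at least two, each pole of $A$ is a super-attracting fixed point of $T$, and each critical orbit of $T$ converges to a pole of $A$.
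\end{proposition}

The essential point is that $h,\Lambda,k$ depend only on the type, no matter how the points $u_j$ cluster. By the procedure which Belyi \cite{Be} introduced to reduce critical values, we attach an admissible pair of a fixed type to every polynomial with simple roots. This gives our main result, in which $a$ and $b$ are $d$-tuples of variables.

\begin{theorem}[main]\label{thm:main}
For every $d\geq2$ there exist polynomials $U,V\in\Z[a,b,z]$ with the following property. If $p\in\PPP_d(\C)$ has simple roots and coefficient vector $a$, then $V(a,\ov a,\cdot)\not\equiv0$, and
\[T_p(z):=\frac{U(a,\ov a,z)}{V(a,\ov a,z)}\]
is a hyperbolic rational map. The roots of $p$ are super-attracting fixed points of $T_p$, and the union of their basins is an open dense subset of $\CC$ of full measure.
\end{theorem}

\begin{corollary}\label{cor:real}
For every $d\geq2$ there is a purely iterative algorithm, defined over $\Q$, which is generally convergent on $\PPP_d(\R)$. For every real $p$ with simple roots, it converges at least quadratically to a root from almost every starting point in $\CC$.
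\end{corollary}

Theorem \ref{thm:main} also sharpens Theorem B. Conjugation is applied only to the input, the iteration itself is holomorphic, and no polynomial with simple roots is excluded. There is no conflict with the braiding obstruction of \cite{Mc2}, which concerns families of maps of constant degree: the degree of our map $T_p$ drops when points $u_j$ collide. This degree is very large, and we make no claim about practical efficiency.

The ideas of comparing Newton's method with the Newton flow, and of estimating a step by the theory of univalent functions, are taken from Smale \cite{Sm1,Sm2}. The saddles of the flow were studied in \cite{STW}, and relaxed Newton maps with small step in \cite{FS,HK,Me}. For a general function, a trajectory issuing from one saddle can pass arbitrarily close to another one, and then the flow controls the critical orbits only for a step which depends on the function. Admissible pairs are designed to exclude this.

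\medskip
\noindent{\bf Outline of the paper.} Section \ref{sec:coordinates} constructs coordinates near the saddles and the poles of $B$. They are used in Section \ref{sec:critical} to follow the critical orbits and obtain Proposition \ref{pro:uniform}. Theorem \ref{thm:main} and Corollary \ref{cor:real} are deduced in Section \ref{sec:algorithm}.

\section{Coordinates for admissible pairs}\label{sec:coordinates}

\subsection{Basic results}
We need one standard fact from complex dynamics (see \cite[Theorems 8.6 and 19.1]{Mi} and \cite[Section V.2]{CG}).

\begin{lemma}\label{lem:hyperbolic}
Let $T$ be a rational map of degree at least two with attracting fixed points $r_1,\ldots,r_d$. If every critical orbit converges to one of them, then $T$ is hyperbolic, its Fatou set is the union of the basins of $r_1,\ldots,r_d$, and its Julia set has measure zero.
\end{lemma}

Let $\D(x,\rho)$ denote the open disk with center $x$ and radius $\rho$. Univalent functions always take their values in $\C$. For Koebe's one-quarter and growth theorems we refer to \cite[Section I.1]{CG}.

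\begin{lemma}\label{lem:koebe}
Let $\psi$ be univalent on $\D(x,\rho)$, and let $|t|<\rho/4$. Then $\psi(x)+t\psi'(x)=\psi(x')$ for a point $x'\in\D(x,\rho)$ with
\[|x'-x-t|\leq 20|t|^2/\rho.\]
\end{lemma}
\begin{proof}
After affine changes of coordinates, we have $x=\psi(x)=0$ and $\rho=\psi'(x)=1$. By the one-quarter theorem, $\psi^{-1}$ maps $\D(0,1/4)$ into $\D(0,1)$. The function $\psi^{-1}(t)-t$ is bounded there by $5/4$ and vanishes to second order at $0$. Schwarz's lemma gives the bound $\frac54(4|t|)^2$.
\end{proof}

\subsection{Saddles}
In the rest of this section and in Section \ref{sec:critical}, $(A,Q)$ is an admissible pair of type $(d,m,n)$. Put
\[\mu:=mn,\qquad D:=d\mu=\deg B.\]
The poles of $B$ are those of $A$ and have order $\mu$, and $B(\infty)=0$. Let $z_1,\ldots,z_\nu$ be the distinct zeros and poles of $B$ in $\C$, with orders $\beta_1,\ldots,\beta_\nu$ (negative at the poles). Then
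\begin{equation}\label{eq:logder}
\frac{B'(z)}{B(z)}=\sum_{i=1}^\nu\frac{\beta_i}{z-z_i},\qquad \sum_{i=1}^\nu|\beta_i|\leq2D.
\end{equation}
The zeros of $B'/B$ in $\C$ are called \emph{saddles}. We also write
\[L(u):=\frac{Q'(u)}{Q(u)}=\sum_{j=1}^n\frac1{u-u_j}.\]
For non-real $u$, the numbers $\im L(u)$ and $\im u$ have opposite signs. On $\R\setminus\{u_1,\ldots,u_n\}$ we have $L'<0$. Hence the zeros of $L$ in $\C$ are real and simple, and each lies between two consecutive zeros of $Q$.

\begin{lemma}\label{lem:degree}
The following statements hold.
\begin{enumerate}
\item If $\sigma$ is a saddle, then $A'(\sigma)\neq0$ and $A(\sigma)$ is a zero of $L$. All finite critical values of $B$ belong to $[-2^n,2^n]$.
\item There are exactly $\nu-1$ saddles, and $\deg f=\nu$.
\item $\deg g=2D+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $B(\sigma)\neq0,\infty$, the value $A(\sigma)$ is finite and is not a zero of $Q$. So it is not a critical value of $A$. As $B'/B=(L\circ A)A'$, we get $L(A(\sigma))=0$, and $\sigma$ is a simple zero of $B'/B$. A finite critical value of $B$ is either $0$ or the value at a saddle, and $|Q|\leq2^n$ on $[-1,1]$.

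(2) Let $q\geq1$ be the order of the zero of $B$ at $\infty$. Then $B'/B=-q/z+O(z^{-2})$ near $\infty$. Thus $B'/B$, which has degree $\nu$, has a simple zero at $\infty$ and $\nu-1$ simple zeros in $\C$. The map $f$ has a simple pole at each saddle and no other pole in $\C$. It also has a simple pole at $\infty$, since $f(z)=(1-h/q)z+O(1)$ there.

(3) We count the poles of $g$. At a pole of $A$, the function $A/A'$ vanishes and $B^2/(\Lambda+B^2)$ equals $1$, so $g$ is finite. At a zero of $A'$ in $\C$ of order $e-1$, the function $B$ vanishes to order at least $e$, so $g$ is finite again. The only other possible poles in $\C$ are the solutions of $B=\pm i\sqrt\Lambda$. By (1) there are $2D$ of them, all simple. We have $A\neq0$ at these points because $Q(0)$ is real, so they are simple poles of $g$. Finally, let $e\geq1$ be the local degree of $A$ at $\infty$. Then $A/A'=O(z^{e+1})$ and $B=O(z^{-e})$, so $g(z)=z+O(1)$ has a simple pole at $\infty$.
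\end{proof}

\subsection{Coordinates at saddles and poles}
Let
\[X:=\{\zeta\in\C: |\im(\zeta^2)|<\pi\}.\]
This is a star-shaped domain which contains both coordinate axes and the disk $\D(0,3/2)$. The next lemma gives a coordinate of this fixed size at every saddle.

\begin{lemma}\label{lem:saddle-chart}
For every saddle $\sigma$ there is a univalent map $\psi:X\to\C$ such that $\psi(0)=\sigma$ and $B(\psi(\zeta))=B(\sigma)\exp(\zeta^2)$.
\end{lemma}
\begin{proof}
Let $s=A(\sigma)$. We first construct a holomorphic map $\eta:X\to\C$ with
\[\eta(0)=s,\qquad Q(\eta(\zeta))=Q(s)\exp(\zeta^2).\]
Since $s$ is a simple critical point of $Q$ and $Q(s)\neq0$, such a germ exists at $0$. It satisfies $\eta'(0)^2=2/L'(s)<0$.

On each of the two real intervals which join $s$ to the neighboring zeros of $Q$, the function $|Q|$ decreases to $0$ with non-zero derivative. Therefore the germ continues along the whole imaginary axis, and maps it onto these intervals.

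Along the real axis, the curves $u(t)=\eta(\pm\sqrt t)$ are non-real for small $t>0$, and they solve $du/dt=1/L(u)$. Since $\im(1/L(u))$ has the sign of $\im u$, the quantity $|\im u(t)|$ increases. So these curves stay away from the zeros and critical points of $Q$, which are real. They are bounded for bounded $t$, because $|Q(u(t))|=|Q(s)|\exp t$. Hence they exist for all $t>0$, and the germ continues along the whole real axis.

Each of the four components of the complement of the axes in $X$ is mapped conformally by $Q(s)\exp(\zeta^2)$ onto the upper or the lower half-plane. Over these half-planes $Q$ is an unbranched covering, so the germ extends to each component. By the identity theorem these extensions agree with the continuations along the axes. This defines $\eta$ on $X$.

As $Q\circ\eta$ has no zeros, $\eta$ omits $A(\infty)$ and the critical values of $A$. Since $X$ is simply connected, there is a holomorphic lift $\psi:X\to\C$ with $A\circ\psi=\eta$ and $\psi(0)=\sigma$. Note that $\psi'(0)\neq0$.

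Suppose that $\psi(\zeta_1)=\psi(\zeta_2)$ with $\zeta_1\neq\zeta_2$. Then $\exp(\zeta_1^2)=\exp(\zeta_2^2)$, and the definition of $X$ forces $\zeta_2=-\zeta_1\neq0$. Since $(B\circ\psi)'(\zeta_1)\neq0$, the map $B$ is injective near $\psi(\zeta_1)$. Thus $\psi(\zeta)=\psi(-\zeta)$ near $\zeta_1$, and hence on $X$. This contradicts $\psi'(0)\neq0$.
\end{proof}

Let $\Pi:=\{w:|\im w|<\pi\}\setminus(-\infty,0]$. We call the two univalent maps
\[\varphi:\Pi\to\C,\qquad\varphi(w)=\psi(\pm\sqrt w),\]
the \emph{channels} of $\sigma$, where $\re\sqrt w>0$. Each channel satisfies
\begin{equation}\label{eq:channel}
B(\varphi(w))=B(\sigma)\exp w,\qquad \varphi'(w)=\frac{B}{B'}(\varphi(w)).
\end{equation}
Recall that $B(\sigma)$ is real and non-zero.

\begin{lemma}\label{lem:pole-chart}
For every pole $r$ of $A$ there is a univalent map $\chi_r:\D(0,1/2)\to\C$ such that $\chi_r(0)=r$ and $B(\chi_r(y))=y^{-\mu}$. The images of these $d$ maps are disjoint, and their union is $\{z:2^\mu<|B(z)|\leq\infty\}$.
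\end{lemma}
\begin{proof}
By Lemma \ref{lem:degree}(1), the disk $\{v:2^\mu<|v|\leq\infty\}$ contains no critical value of $B$ other than $\infty$. So each component of its preimage is a disk containing exactly one pole, and a branch of $B^{-1/\mu}$ maps this component conformally onto $\D(0,1/2)$. No component contains $\infty$, since $B(\infty)=0$.
\end{proof}

\section{Convergence of the critical orbits}\label{sec:critical}

Throughout this section, the constants denoted by $C$ or implied by $O(\cdot)$ depend only on the type $(d,m,n)$. The phrase ``$h$ is small'' means that $h$ is less than a positive constant which depends only on the type.

\subsection{The critical points of $f$}

\begin{lemma}\label{lem:critical}
If $h$ is small, every critical point of $f$ has the form $\varphi(w)$, where $\varphi$ is a channel and $w=h/2+O(h^{3/2})$.
\end{lemma}
\begin{proof}
Let $\sigma$ and $\psi$ be as in Lemma \ref{lem:saddle-chart}. Then
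\[f(\psi(\zeta))=\psi(\zeta)+\frac h{2\zeta}\,\psi'(\zeta).\]
By Lemma \ref{lem:koebe} with $\rho=1/2$,
\begin{equation}\label{eq:near-saddle}
\psi^{-1}\circ f\circ\psi(\zeta)=\zeta+\frac h{2\zeta}+O\Big(\frac{h^2}{|\zeta|^2}\Big)\qquad\text{for }\ \frac{\sqrt h}4\leq|\zeta|\leq1.
\end{equation}
In the coordinate $\xi=\zeta/\sqrt h$, this map is $\xi+1/(2\xi)+O(\sqrt h)$ for $1/4\leq|\xi|\leq2$. By Cauchy's estimate, its derivative is $1-1/(2\xi^2)+O(\sqrt h)$ for $1/2\leq|\xi|\leq1$. Rouch\'e's theorem gives two zeros $\xi_\pm=\pm1/\sqrt2+O(\sqrt h)$ of this derivative. So $c_\pm=\psi(\sqrt h\,\xi_\pm)$ are two critical points of $f$ of the stated form.

By the growth theorem, $|c_\pm-\sigma|\leq C\sqrt h\,|\psi'(0)|$. On the other hand, $\psi(X)$ contains $\D(\sigma,|\psi'(0)|/4)$, and it contains no saddle other than $\sigma$. Hence $\sigma$ is the unique saddle closest to $c_\pm$, and different saddles give different critical points. We have found $2\nu-2$ distinct critical points. Since $\deg f=\nu$, there are no others.
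\end{proof}

\subsection{Estimates along a channel}
Fix a channel $\varphi$. Replacing $\psi(\zeta)$ by $\psi(-\zeta)$ if necessary, we assume that $\varphi(w)=\psi(\sqrt w)$. Set
\[\Omega:=\{w:\re w\geq2h/5,\ |\im w|\leq1/2\},\qquad \Pi^+:=\{w\in\Pi:\re w>0\}.\]
For $w\in\Omega$ put $\rho(w):=\min\{|w|,1\}$. Then $\D(w,\rho(w))\subseteq\Pi$.

When the points $u_j$ cluster, $|B(\sigma)|$ can be arbitrarily small, and an orbit may need arbitrarily many steps to get near a pole. We therefore need errors which are summable along the entire channel. This is the purpose of part (3) below.

\begin{lemma}\label{lem:f-step}
Let $h$ be small. There is a function $\kappa\geq0$ on $\Pi^+$ with $\iint_{\Pi^+}\kappa\leq C$ such that, for every $w\in\Omega$, we have $f(\varphi(w))=\varphi(w^+)$ for some $w^+\in\Pi$, and
\begin{enumerate}
\item $\re w^+\geq\re w+3h/4$;
\item $|\im w^+|\leq|\im w|+Ch^2/\sqrt{\re w}$\quad if $\re w\leq1$;
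\item $|\im w^+|\leq|\im w|+Ch^2\iint_{\D(w,1)}\kappa$\quad if $\re w\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that $|w|\leq1$, and apply \eqref{eq:near-saddle} to $\zeta=\sqrt w$. We have $|\arg\zeta|<\pi/4$ and $|h/(2\zeta)|\leq\frac54|\zeta|$, and the error term is $O(\sqrt h\,|\zeta|)$. So the image point has positive real part, and squaring it gives
\begin{equation}\label{eq:w-step}
w^+=w+h+\frac{h^2}{4w}+O\Big(\frac{h^2}{\sqrt{\rho(w)}}\Big).
\end{equation}
If $|w|\geq1$, we use $f(\varphi(w))=\varphi(w)+h\varphi'(w)$ and Lemma \ref{lem:koebe} with $\rho=1$. This gives $w^+=w+h+O(h^2)$, so \eqref{eq:w-step} holds on all of $\Omega$.

The error in \eqref{eq:w-step} is $O(h^{3/2})$ and $\re(1/w)>0$, which proves (1). For (2), note that
\[\im\Big(w+\frac{h^2}{4w}\Big)=\Big(1-\frac{h^2}{4|w|^2}\Big)\im w,\qquad 0<\frac{h^2}{4|w|^2}\leq\frac{25}{16}<2,\]
and that $\rho(w)\geq\re w$ when $\re w\leq1$.

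For (3), consider on $\Pi^+$ the functions
\[\tau_i(w):=\frac{\varphi'(w)}{\varphi(w)-z_i}\quad(1\leq i\leq\nu),\qquad \kappa:=\sum_{i=1}^\nu|\beta_i|\,|\im\tau_i|.\]
Since $\varphi$ omits $z_i$, each $\tau_i$ is holomorphic, and so $\kappa$ is subharmonic. By \eqref{eq:logder} and \eqref{eq:channel}, we have $\sum\beta_i\tau_i=1$.

Let $w\in\Omega$ with $\re w\geq1$. The one-quarter theorem on $\D(w,1)$ gives $|\tau_i(w)|\leq4$. With $z=\varphi(w)$,
\[\exp(w^+-w)=\frac{B(f(z))}{B(z)}=\prod_{i=1}^\nu\big(1+h\tau_i(w)\big)^{\beta_i}.\]
Both $w^+-w$ and $\sum\beta_i\log(1+h\tau_i(w))$ are $O(h)$, so they are equal. Writing $\lambda(t)=\log(1+t)-t$, we obtain
\[w^+-w=h+\sum_{i=1}^\nu\beta_i\,\lambda(h\tau_i(w)).\]
On $\{|t|\leq1/2\}$, the function $\lambda$ is real at real points and satisfies $|\lambda'(t)|\leq2|t|$. Hence
$|\im\lambda(t)|\leq|\lambda(t)-\lambda(\re t)|\leq2|t|\,|\im t|$.
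It follows that
\[|\im w^+-\im w|\leq8h^2\kappa(w)\leq\frac{8h^2}\pi\iint_{\D(w,1)}\kappa.\]

It remains to bound the integral of $\kappa$. Fix $\theta\in(-\pi,\pi)$ and let $\gamma(t)=\varphi(t+i\theta)$ for $t>0$. Write $B=B_1/B_2$ with polynomials of degree at most $D$. By \eqref{eq:channel}, the injective arc $\gamma$ lies in the zero set of
\[\im\big(\exp(-i\theta)B_1(z)\ov{B_2(z)}\big).\]
This is a real polynomial in $\re z$ and $\im z$ of degree at most $2D$. It is not identically zero, because $B$ is non-constant. Therefore, for each $j$, all but finitely many lines through $z_j$ meet $\gamma$ in at most $2D$ points. So a continuous branch $\alpha(t)$ of $\arg(\gamma(t)-z_j)$ takes almost every value modulo $\pi$ at most $2D$ times. Since $\alpha'(t)=\im\tau_j(t+i\theta)$, the change of variables formula gives
\[\int_0^\infty|\im\tau_j(t+i\theta)|\,dt\leq2\pi D.\]
Integrating in $\theta$ and summing over $j$, we get $\iint_{\Pi^+}\kappa\leq8\pi^2D^2$.
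\end{proof}

To estimate $g$, we rewrite its definition as
\begin{equation}\label{eq:E}
g(z)=z+E(z)\,\frac{B(z)}{B'(z)},\qquad E(z):=\frac{m\,uQ'(u)Q(u)}{\Lambda+Q(u)^2},\quad u=A(z).
\end{equation}

\begin{lemma}\label{lem:g-step}
Let $h$ be small and $\Lambda\geq h^{-2}$. If $w\in\Omega$ and $z=\varphi(w)$ satisfies $|B(z)|\leq h\sqrt\Lambda$, then $g(z)=\varphi(w^*)$ for some $w^*\in\Pi$ with
\[|w^*-w|\leq Ch\,\frac{|B(z)|}{\sqrt\Lambda}\leq Ch^2.\]
\end{lemma}
\begin{proof}
The function $uQ'(u)$ is bounded by a constant for $|u|\leq2$, and $|uQ'(u)|\leq2n|Q(u)|$ for $|u|\geq2$. So $|uQ'(u)|\leq C(1+|Q(u)|)$ for all $u$. Since $B(z)^2=B(\sigma)^2\exp(2w)$ and $|\im w|\leq1/2$, we have $\re(B(z)^2)>0$, and hence $|\Lambda+B(z)^2|\geq\Lambda$. Thus
\[|E(z)|\leq C\,\frac{|B(z)|}{\sqrt\Lambda}\cdot\frac{1+|B(z)|}{\sqrt\Lambda}\leq2Ch\,\frac{|B(z)|}{\sqrt\Lambda}\leq2Ch^2.\]
As $\rho(w)\geq2h/5$, this is less than $\rho(w)/20$ for small $h$. Now $g(z)=\varphi(w)+E(z)\varphi'(w)$, and Lemma \ref{lem:koebe} gives $|w^*-w|\leq2|E(z)|$.
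\end{proof}

We can now follow the critical orbits until they are close to a pole. Set
\[W:=\{z\in\C: h\sqrt\Lambda<|B(z)|<\infty,\ \re(B(z)^2)>0\}.\]

\begin{lemma}\label{lem:arrival}
Let $h$ be small, let $\Lambda\geq h^{-2}$ and $k\geq1$ be arbitrary, and put $T=f^k\circ g$. If $c$ is a critical point of $f$ and $1\leq j\leq k$, then the $T$-orbit of $f^j(c)$ meets $W$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:critical}, $c=\varphi(w_0)$ for a channel $\varphi$ and a point $w_0\in\Omega$ with $\im w_0=O(h^{3/2})$. Starting at $c$, we make $j$ steps with $f$, one step with $g$, then $k$ steps with $f$, one step with $g$, and so on. The starting points of the $g$-steps form the $T$-orbit of $f^j(c)$. We stop as soon as a $g$-step is due at a point where $|B|>h\sqrt\Lambda$.

We claim that all points of this sequence belong to $\varphi(\Omega)$. Suppose that its first points are $\varphi(w_0),\ldots,\varphi(w_N)$, with $w_0,\ldots,w_N\in\Omega$, and that it does not stop at $\varphi(w_N)$. Lemmas \ref{lem:f-step} and \ref{lem:g-step} apply to the first $N+1$ steps, and the next point is $\varphi(w_{N+1})$ for some $w_{N+1}\in\Pi$.

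Each of these $f$-steps increases $\re w$ by at least $3h/4$. Each $g$-step moves $w$ by at most $Ch^2\leq h/4$, and comes immediately after an $f$-step. Hence $\re w_{N+1}\geq\re w_0\geq2h/5$. Moreover, $\re w$ increases by at least $h/2$ from the start of one $f$-step to the start of the next one, and the same is true for the $g$-steps.

Next we add up the increments of $|\im w|$ over the first $N+1$ steps.
\begin{itemize}
\item The $l$-th $f$-step starts at a point with $\re w\geq2lh/5$. By Lemma \ref{lem:f-step}(2), the $f$-steps starting in $\{\re w\leq1\}$ contribute at most
\[\sum_{1\leq l\leq5/(2h)}\frac{Ch^2}{\sqrt{2lh/5}}=O(h).\]
\item For the other $f$-steps, the unit disks about the starting points lie in $\Pi^+$ and cover each point at most $4/h+1$ times. By Lemma \ref{lem:f-step}(3), these steps contribute at most
\[Ch^2\,(4/h+1)\iint_{\Pi^+}\kappa=O(h).\]
\item At the starting points of the $g$-steps, the numbers $|B|/\sqrt\Lambda$ are at most $h$, and each is at least $\exp(h/2)$ times the preceding one. By Lemma \ref{lem:g-step}, these steps contribute at most
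\[\frac{Ch^2}{1-\exp(-h/2)}=O(h).\]
\end{itemize}
Therefore $|\im w_{N+1}|=O(h)$, with a constant independent of $N$, $\Lambda$ and $k$. For small $h$ we get $w_{N+1}\in\Omega$, and the claim follows by induction.

If the sequence never stopped, then $|B|=|B(\sigma)|\exp(\re w)$ would tend to infinity along it, contrary to the stopping rule. So it stops at a point of $\varphi(\Omega)$ where $|B|>h\sqrt\Lambda$. Since $\re(B^2)>0$ on $\varphi(\Omega)$, this point belongs to $W$.
\end{proof}

\subsection{The dynamics near the poles}
From now on we fix a rational number $h\leq1/3$, depending only on the type, for which Lemma \ref{lem:arrival} holds.

\begin{lemma}\label{lem:trap}
There exist integers $\Lambda\geq h^{-2}$ and $k\geq1$, depending only on the type, such that the poles of $A$ are super-attracting fixed points of $T=f^k\circ g$, and the union of their basins contains $W$ and all critical points of $g$.
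\end{lemma}
\begin{proof}
Let $r$ be a pole of $A$. Then $A/A'=-(z-r)/m+\cdots$ near $r$, and $B^2/(\Lambda+B^2)$ equals $1$ at $r$. So $g(r)=r$ and $g'(r)=0$. Since $f(r)=r$, the point $r$ is a super-attracting fixed point of $T$ for all $\Lambda$ and $k$.

Put $R=1/h\geq3$ and $\delta=\Lambda^{-1/(2\mu)}$. Let $\chi=\chi_r$ be given by Lemma \ref{lem:pole-chart}. For $\Lambda$ so large that $2R\delta<1/4$, we use the coordinate $x$ defined by
\[z=\chi(y),\qquad y=\delta x,\qquad |x|\leq2R.\]
Then $B(z)^2=\Lambda x^{-2\mu}$ and $B(z)/B'(z)=-y\chi'(y)/\mu$. By \eqref{eq:fg} and \eqref{eq:E},
\[f(z)=\chi(y)-\frac h\mu\,y\chi'(y),\qquad
g(z)=\chi(y)-\frac{uL(u)}n\cdot\frac{1}{1+x^{2\mu}}\;y\chi'(y),\]
where $u=A(z)$. Let $\Lambda\to\infty$. Since $|u|\geq|B(z)|^{1/n}-1$ and $|u_j|\leq1$, we have $uL(u)/n\to1$ uniformly for $|x|\leq2R$. Let $\wt f$ and $\wt g$ be the expressions of $f$ and $g$ in the coordinate $x$. Lemma \ref{lem:koebe}, with $\rho=1/4$, gives
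\[\wt f(x)=\Big(1-\frac h\mu\Big)x+O(\delta|x|^2),\qquad
\wt g(x)\longrightarrow G(x):=\frac{x^{2\mu+1}}{1+x^{2\mu}}.\]
The convergence is uniform on compact subsets of $\{|x|\leq2R,\ x^{2\mu}\neq-1\}$. It is also uniform over all admissible pairs of the given type and all poles $r$.

We have
\[G'(x)=\frac{x^{2\mu}\,(x^{2\mu}+2\mu+1)}{(1+x^{2\mu})^2}.\]
Thus $G$ has $4\mu$ critical points in $\D(0,2)$, counted with multiplicity. Its critical values have modulus at most $(2\mu+1)^{1/(2\mu)}(1+\frac1{2\mu})<3$. By Rouch\'e's theorem, for large $\Lambda$ the map $\wt g$ has $4\mu$ critical points near those of $G$, with values in $\D(0,3)$. The $d$ poles give in this way $4D$ critical points of $g$. By Lemma \ref{lem:degree}(3), these are all of them.

Consider the compact set
\[K:=\{|x|\leq1/2\}\cup\{|x|\leq R,\ \re(x^{2\mu})\geq0\}.\]
On $K$ we have $|x^{2\mu}|\leq|1+x^{2\mu}|$, so $K$ contains no pole of $G$, and $|G|\leq R$ on $K$. Fix an integer $\Lambda$, depending only on the type, so large that the preceding paragraph applies, $h\sqrt\Lambda>2^\mu$, and
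\[|\wt g|\leq2R\ \text{ on }K,\qquad |\wt f(x)|\leq\Big(1-\frac h{2\mu}\Big)|x|\ \text{ for }|x|\leq2R.\]
Then choose $k$ with $2R\,(1-\frac h{2\mu})^k\leq1/4$.

In the coordinate $x$, the map $T$ sends $K$, as well as the $4\mu$ critical points of $g$ found above, into $\{|x|\leq1/4\}$. In particular it maps $\D(0,1/2)$ holomorphically into $\{|x|\leq1/4\}$ and fixes $0$. By Schwarz's lemma, $\D(0,1/2)$ lies in the basin of $r$. Hence so do $K$ and these critical points.

Finally, let $z\in W$. Since $|B(z)|>2^\mu$, Lemma \ref{lem:pole-chart} gives $z=\chi_r(\delta x)$ for some pole $r$ and some $x$. By the definition of $W$, we have $|x|<h^{-1/\mu}\leq R$ and $\re(x^{2\mu})>0$. So $x\in K$, and $z$ lies in the basin of $r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:uniform}]
Let $h,\Lambda,k$ be as chosen above. By Lemma \ref{lem:degree}, the map $T$ has degree $\nu^k(2D+1)\geq2$. By Lemma \ref{lem:trap}, the poles of $A$ are super-attracting fixed points.

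Let $z$ be a critical point of $T$. If $z$ is critical for $g$, its orbit converges to a pole of $A$ by Lemma \ref{lem:trap}. Otherwise $c=f^l(g(z))$ is a critical point of $f$ for some $0\leq l<k$, and $T(z)=f^{k-l}(c)$. The orbit of $z$ then meets $W$ by Lemma \ref{lem:arrival}, and converges to a pole of $A$ by Lemma \ref{lem:trap}.
\end{proof}

\section{Construction of the algorithm}\label{sec:algorithm}

\subsection{Making the critical values real}
Let $\PPP_d^*\subseteq\PPP_d(\C)$ be the set of polynomials with simple roots. Denote by $\RRR$ the ring of functions on $\PPP_d^*$ of the form $F_1(a,\ov a)/F_2(a,\ov a)$, where $F_1,F_2\in\Z[a,b]$ and $F_2(a,\ov a)$ has no zero on $\PPP_d^*$. This ring contains $\Q[a]$, is closed under complex conjugation, and contains the reciprocal of each of its nowhere vanishing elements.

A family $(H_p)_{p\in\PPP_d^*}$ of rational functions is called \emph{regular} if it is a quotient of two elements of $\RRR[z]$ whose denominator is a non-zero polynomial in $z$ for every $p$. The numerator and the denominator may have common roots. Sums, products and $z$-derivatives of regular families are regular. If $F$ and $H$ are regular, then $F/H$ is regular provided that no $H_p$ vanishes identically, and $F\circ H$ is regular provided that no $H_p$ is constant.

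The proof of the following lemma is the first step in the proof of Belyi's theorem \cite{Be}, carried out over $\R$ and with parameters.

\begin{lemma}\label{lem:belyi}
Let $d\geq2$. There are regular families $A_p$ and $B_p=Q_p\circ A_p$ such that, for every $p\in\PPP_d^*$, the pair $(A_p,Q_p)$ is admissible of type $(d,(2d-2)!,2d-1)$, and the poles of $A_p$ are the roots of $p$.
\end{lemma}
\begin{proof}
Let $c_1,\ldots,c_{d-1}$ be the zeros of $p'$, listed with multiplicity, and let $v_j=p(c_j)$. The coefficients of $\prod_j(u-v_j)$ belong to $\Q[a]$, by the theorem on symmetric functions. No $v_j$ is zero, because the roots of $p$ are simple. Therefore
\[P_1(u):=\prod_{j=1}^{d-1}\Big(u-\frac1{v_j}\Big)\Big(u-\frac1{\ov{v_j}}\Big)\]
is a monic real polynomial of degree $\ell:=2d-2$ with coefficients in $\RRR$. For $1\leq i<\ell$, define inductively
\[P_{i+1}(u):=\prod_{P_i'(c)=0}\big(u-P_i(c)\big),\]
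where the zeros of $P_i'$ are again listed with multiplicity. The coefficients of $P_{i+1}$ are polynomials over $\Q$ in those of $P_i$. So each $P_i$ is a monic real polynomial of degree $\ell+1-i$ with coefficients in $\RRR$. Put
\[H_0:=1/p,\qquad H_i:=P_i\circ H_{i-1}\quad(1\leq i\leq\ell).\]

We claim that, for $1\leq i\leq\ell$, the value $H_i(\infty)$ and the finite critical values of $H_i$ belong to
\[\{P_i\circ\cdots\circ P_{j+1}(0):0\leq j\leq i\}\ \cup\ \{\text{finite critical values of }P_i\},\]
where the empty composition is the identity. Indeed, $H_0(\infty)=0$, and the finite critical values of $H_0$ are $0$ and the numbers $1/v_j$. Since $P_1(1/v_j)=0$, the chain rule gives the claim for $i=1$. The step from $i$ to $i+1$ is the same, because $P_{i+1}$ vanishes at the finite critical values of $P_i$.

The polynomial $P_\ell$ is linear. Hence $H_\ell(\infty)$ and all finite critical values of $H_\ell$ are among the $\ell+1$ real numbers
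\[t_j:=P_\ell\circ\cdots\circ P_{j+1}(0),\qquad0\leq j\leq\ell.\]
The poles of $H_\ell$ are the roots of $p$, and each has order $\prod_i\deg P_i=\ell!$. Let $M=1+\sum_jt_j^2$. Then $M\geq1$ and $|t_j|\leq M$, and the functions $t_j$ and $1/M$ belong to $\RRR$. So
\[A_p:=\frac{H_\ell}M,\qquad Q_p(u):=\prod_{j=0}^\ell\Big(u-\frac{t_j}M\Big)\]
have the required properties.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $h,\Lambda,k$ be given by Proposition \ref{pro:uniform} for the type $(d,(2d-2)!,2d-1)$. For $p\in\PPP_d^*$, let $f_p$ and $g_p$ be the maps \eqref{eq:fg} of the pair in Lemma \ref{lem:belyi}, and set
\[T_p:=f_p^k\circ g_p.\]
The numbers $h$ and $\Lambda$ are rational and independent of $p$, and none of the functions $A_p'$, $B_p'$, $\Lambda+B_p^2$ vanishes identically. So the families $f_p$ and $g_p$ are regular. By Lemma \ref{lem:degree} their members are non-constant, and hence $T_p$ is a regular family. Clearing the nowhere vanishing denominators of its coefficients, we obtain $U,V\in\Z[a,b,z]$ such that
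\[V(a,\ov a,\cdot)\not\equiv0\quad\text{and}\quad T_p(z)=\frac{U(a,\ov a,z)}{V(a,\ov a,z)}\qquad\text{for all }p\in\PPP_d^*.\]
By Proposition \ref{pro:uniform}, the roots of $p$ are super-attracting fixed points of $T_p$, and they attract all critical points. The remaining assertions follow from Lemma \ref{lem:hyperbolic}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:real}]
For real $p$ we have $\ov a=a$. Thus $V(a,a,z)$ is not the zero polynomial, and
\[T(a,z):=\frac{U(a,a,z)}{V(a,a,z)}\in\Q(a,z)\]
is a purely iterative algorithm. For every real $p$ with simple roots, it gives the map $T_p$ of Theorem \ref{thm:main}. This proves the second assertion.

Write $T$ in lowest terms in $\Q[a,z]$. Outside a proper algebraic subset $\Sigma$ of $\PPP_d(\R)$, the polynomial $p$ has simple roots, and $T_p$ has constant degree and depends continuously on $p$. Convergence to an attracting fixed point persists under small changes of the map and of the starting point. Hence the pairs $(p,z)$ with $p\notin\Sigma$ and $z$ in the basin of a root form an open subset of $\PPP_d(\R)\times\CC$. By Theorem \ref{thm:main} and Fubini's theorem, this set has full measure, and so it is dense.
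\end{proof}

\end{document}
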